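\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\ex}{\mathrm e}
\newcommand{\mul}{\operatorname{mul}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{corintro}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

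\begin{document}

\title[A uniform differential intermediate value theorem]{A uniform intermediate value theorem for algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an algebraic differential equation which changes sign between two polynomials has piecewise monotone analytic solutions between them, with the number of pieces bounded in terms of order and degree alone. For polynomial coefficients this makes the intermediate value theorem for Hardy fields global and uniform in parameters, and it covers arbitrary singular perturbations. We also show that a system solvable in a Hardy field is solvable beyond a threshold that is semialgebraic in its coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Throughout this introduction $I$ is an open interval of $\R$, possibly unbounded. Let $P$ be a real polynomial in $x,Y,Y',\dots,Y^{(r)}$, and consider the equation
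\begin{equation}\tag{$\ast$}\label{eq:ast}
P(y)\ :=\ P\big(x,y,y',\dots,y^{(r)}\big)\ =\ 0.
\end{equation}
Suppose $P$ changes sign between two polynomials $f,g\in\R[x]$:
\begin{equation}\tag{S}\label{eq:S}
f<g\quad\text{and}\quad P(f)P(g)<0\qquad\text{on $I$.}
\end{equation}
For $r=0$, cell decomposition splits $I$ into finitely many points and intervals, such that on each interval \eqref{eq:ast} has a monotone analytic solution between $f$ and $g$. The number of pieces is bounded independently of the coefficients. Uniformity of this kind is basic in real algebraic geometry, and we ask whether it survives for $r\geq1$.

\medskip\noindent
The corresponding question about \emph{germs} has been a driving problem in the theory of Hardy fields, that is, of differential fields of germs at $+\infty$ of real-valued functions. Van den Dries~\cite{vdD} settled it for $r=1$. Van der Hoeven proved the intermediate value property in all orders for transseries~\cite{JvdH}, and realized the differentially algebraic transseries as a Hardy field~\cite{vdHhf}. Aschenbrenner, van den Dries, and van der Hoeven then established it for all maximal Hardy fields: they constructed $\omega$-free extensions in~\cite{omega} and completed the proof in~\cite{max}.

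Applying these results on either side of each point of $[-\infty,+\infty]$ gives finitely many pieces for each fixed $P$. It gives no control over their number as $P$ varies. The leading coefficients may tend to zero at unrelated rates, turning points and singularities may collide, and boundary layers may form inside other boundary layers. Our main result is that the number of pieces stays bounded nevertheless. Say that a function \emph{has constant sign} if it is everywhere positive, everywhere negative, or identically zero, and that $P$ has \emph{size $\leq d$} if its order and its total degree (counting $x$) are at most $d$.

\begin{thmA}
For each $d$ there is an $N$ with the following property. Let $P$, $Q_1,\dots,Q_d\in\R[x]\{Y\}$ and $f,g\in\R[x]$ have size $\leq d$ and satisfy \eqref{eq:S}. Then there is a set $F$ of at most $N$ points such that on each component of $I\setminus F$ there is an analytic function $y$ with
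$$P(y)=0,\qquad f<y<g,\qquad Q_1(y),\dots,Q_d(y)\ \text{of constant sign}.$$
The points of $F$ can be taken to be semialgebraic functions of the coefficients.
\end{thmA}

\noindent
The condition on the $Q_j$ is the finitary form of lying in a Hardy field; with $Q_1=Y'$ it makes $y$ monotone. No hyperbolicity or genericity is assumed. One cannot take $F=\emptyset$, even for a linear equation without singular points (Section~\ref{sec:appl}). The proof also gives:

\begin{corintro}\label{cor:odd}
If $P$ has odd degree in $Y,Y',\dots$, then Theorem~\textup{A} holds for $I=\R$ with \eqref{eq:S} and the requirement $f<y<g$ omitted.
\end{corintro}

\noindent
A central task of singular perturbation theory is to find \emph{slow} solutions, whose derivatives stay bounded as the parameters degenerate. The classical results require normal hyperbolicity or a prescribed kind of turning point; see~\cite{Fenichel,FS,Wasow}. Theorem~A gives slow solutions from a sign change alone:

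\begin{corintro}\label{cor:slow}
For all $d$, $n$ there is an $N$ such that if $P$ has size $\leq d$ and $P(0)P(1)<0$ on $I$, then \eqref{eq:ast} has an analytic solution $y\colon I\setminus F\to(0,1)$, where $1\leq|F|\leq N$, with
$$|y^{(j)}(x)|\ \leq\ 2^{j(j+1)/2}\operatorname{dist}(x,F\cup\partial I)^{-j}\qquad(j=0,\dots,n).$$
\end{corintro}

\noindent
The heart of~\cite{omega} is the construction of a non-oscillating amplitude for an equation $y''+hy=0$; see also~\cite{second}. Here is a uniform counterpart:

\begin{corintro}\label{cor:kummer}
For all $d$, $n$ there is an $N$ such that for each $h\in\R[x]$ of degree~$\leq d$, after removing at most $N$ points from $\R$, each remaining interval carries an analytic function $q>0$ such that $q'/q$ and its first $n$ derivatives have constant sign, and the substitution $y=\sqrt q\cdot w\big(\int dx/q\big)$ turns $y''+hy=0$ into $w''+\kappa w=0$ with $\kappa\in\R$.
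\end{corintro}

\noindent
On the way to Theorem~A we obtain a result about arbitrary systems. Let $\Sigma(p)$ be a finite set of equations and strict inequalities between differential polynomials in several unknowns, with coefficients in $\R[p,x]$, where $p=(p_1,\dots,p_m)$. By \cite[Corollary~4]{max}, the set $S$ of $p\in\R^m$ for which $\Sigma(p)$ has a solution in a Hardy field is semialgebraic. This leaves open how far out the solutions begin.

\begin{thmB}
There is a semialgebraic function $\tau\colon S\to\R$ such that for every $p\in S$ the system $\Sigma(p)$ has an analytic solution on $\big(\tau(p),+\infty\big)$.
\end{thmB}

\noindent
To see why the theory of $H$-fields from [ADH] does not suffice for Theorem~A, consider the range $1\ll x\ll1/\varepsilon$ for a small parameter $\varepsilon$. There $x$ is bounded by a constant, so in any $H$-field it is infinitely close to a constant. Solutions found in such a field say nothing about the whole range. We therefore construct ordered differential fields with the intermediate value property in which some constants dominate the variable, and we show that finite fragments of these fields are realized by functions on long intervals.

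After the preliminary Section~\ref{sec:prelim} we build these fields in Section~\ref{sec:replete}. The key is to strengthen the intermediate value property so that it yields zeros of odd multiplicity. Section~\ref{sec:dense} contains all the analysis: an approximation theorem that is valid on every interval at once. We prove Theorem~B in Section~\ref{sec:half}, a general transfer principle and Theorem~A in Section~\ref{sec:main}, and the last two corollaries in Section~\ref{sec:appl}.

Several ingredients are borrowed. Differential Newton polygons, and the use of a partial derivative to unravel a multiple zero, come from \cite{JvdH} and [ADH]. Hahn fields with the derivations used below were studied by Scanlon~\cite{Scanlon} and Hakobyan~\cite{Hakobyan}. Realizing a formal element by solving its minimal equation through a fixed point argument is the method of~\cite{vdHhf}, and Hensel factorization of differential operators is classical~\cite{Robba}.

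Our results have two limitations. The bound $N$ comes from compactness and is not explicit. And while the coefficients may be semialgebraic functions, they may not come from an arbitrary Hardy field, so Theorem~A does not contain the main theorem of~\cite{max}.

\subsection*{Notations and conventions}
Our terminology is that of [ADH]. We let $m$, $n$ range over the natural numbers, and write $a^\dagger=a'/a$. In an ordered field $K$, or in $K[\mathrm i]$, the notation $a=O(b)$ means $|a|\leq n|b|$ for some $n$. The symbols $\prec$, $\preceq$ are reserved for $H$-fields. The letter $C$, possibly decorated, denotes a real closed field containing $\R$. If we say that a differential field contains $C$, then the elements of $C$ are understood to be constants.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Differential polynomials}
Let $K$ be a differential field and $0\neq P\in K\{Y\}$. We set $P_{+a}:=P(a+Y)$ and $P_{\times a}:=P(aY)$, and let $P_j$ be the homogeneous part of degree $j$ of $P$. The least $j$ with $P_j\neq0$ is $\mul P$. Call $a\in K$ an {\bf odd zero} of $P$ if $\mul P_{+a}$ is odd. These notions are unaffected by multiplying the derivation with an element of $K^\times$. If the derivation is nontrivial, then $P$ does not vanish identically on~$K$. Left ideals of the ring $K[\partial]$ of linear differential operators are principal.

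\subsection*{Closed $H$-fields}
An $H$-field is \emph{closed} if it is Liouville closed, $\omega$-free, and newtonian. We use the following facts.
\begin{enumerate}
\item[(F1)] For nonzero $a\prec b$ in an $H$-field we have $a^\dagger<b^\dagger$ [ADH, 10.5.2].
\item[(F2)] A Liouville closed $H$-field with small derivation is closed iff it has the intermediate value property for differential polynomials~\cite{IVP}.
\item[(F3)] The theory of closed $H$-fields is model complete, and a closed $H$-field has no proper differentially algebraic $H$-field extension with the same constant field [ADH, 16.2, 16.0.3].
\item[(F4)] Let $H$ be an $\omega$-free $H$-field, and let $y>0$ in an $H$-field extension satisfy $1\prec y\prec h$ for all $h\succ1$ in $H$. Then $y$ is differentially transcendental over~$H$, the sign of $P(y)$ for $P\in H\{Y\}$ does not depend on $y$, and $H$ is cofinal in $H\langle y\rangle$ \cite[Lemma~8.2]{omega}. If $H$ is closed, then there is such a $y$ in a closed extension with the same constant field [ADH, 13.6.7, 16.4].
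\end{enumerate}

\subsection*{Transseries}
Suppose $C$ underlies an elementary extension of the real exponential field. Let $\T_C$ be the field of grid-based transseries in $t$ over $C$, as constructed in \cite[Chapter~4]{JvdH}. It is a Liouville closed $H$-field with constant field $C$, and it has the intermediate value property \cite[Theorem~9.33]{JvdH}. Hence it is closed. The iterated logarithms $\ell_0=t$, $\ell_{n+1}=\log\ell_n$ are coinitial in $\T_C^{>C}$.

For a group $\fG$ of transmonomials, $C[[\fG]]$ is the field of elements of $\T_C$ with support in $\fG$; it is real closed if $\fG$ is divisible. Each support lies in a finitely generated group. Archimedean classes of monomials refer to the multiplicative group of monomials.

\begin{lemma}\label{lem:trans}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $\fN$ is a convex group of monomials with $t\in\fN$, then $C[[\fN]]$ is a differential subfield of $\T_C$.
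\item[\textup{(ii)}] Each finite subset of $\T_C$ lies in some $C[[\fG]]$, where $\fG$ is divisible of finite rational rank and there is $s=\ell_n$ such that for $1\neq\fm\in\fG$ the support of $\fm^{-1}d\fm/ds$ consists of elements of $\fG$ of smaller archimedean class than $\fm$. Moreover, $\fm\succ s$ for all $\fm>1$ in $\fG$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), show $\fm^\dagger\in C[[\fN]]$ by induction on the exponential height of $\fm\in\fN$. For logarithmic monomials use $\ell_n^\dagger\in\fN$. In general the support of $\log\fm$ lies in $\fN$ by convexity.

Part (ii) is a form of the existence of transbases \cite[Chapter~4]{JvdH}. For large $n$ the given transseries involve no logarithms when written in $s=\ell_n$. Their monomials then have the form $\fm=\exp(cs+g)$, where $c\in C$ and $g$ is zero or a purely large series of the same kind and of lower height. Adjoin the supports of these $g$, and repeat. Heights drop, so this generates a divisible group $\fG$ of finite rank. The monomials of $g$ have smaller class than $\fm$, and $\fm^{-1}d\fm/ds=c+dg/ds$. Now use induction on height.
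\end{proof}

\subsection*{Systems with parameters}
Let $\Pi$ be an arbitrary property of points of $\R^m$. We say that $\Pi$ {\bf holds at} $p\in C^m$ if $\Pi$ is true on some semialgebraic subset of $\R^m$ whose extension to $C$ contains $p$. Properties holding at $p$ are closed under finite conjunctions, and include the semialgebraic properties true of $p$. By Tarski--Seidenberg, this notion does not change if we extend $C$ or add dummy coordinates. Moreover:
\begin{enumerate}
\item[(Sp)] If $\Pi$ holds at $(p,b)$, where $p\in C^m$ and $b\notin C$ lies in a real closed extension of $C$, then there is an interval around $b$ with endpoints in $C\cup\{\pm\infty\}$ such that $\Pi$ holds at $(p,b^*)$ for all $b^*\in C$ in that interval.
\end{enumerate}

A {\bf system over $C$} is a finite set $\Sigma$ of conditions $P=0$ and $P>0$ with $P\in C[x]\{Y_1,\dots,Y_n\}$. Write $\Sigma=\Sigma(p)$, where $p$ is its tuple of coefficients. For $a<b$ in $C\cup\{\pm\infty\}$ we say that $\Sigma$ is {\bf solvable on $(a,b)$} if the property ``$\Sigma(p)$ has a real analytic solution on $(a,b)$'' holds at $(p,a,b)$; infinite endpoints are kept fixed here.

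Let $K\supseteq C$ be an ordered differential field and $u\in K$, $u'\neq0$. Then $\Sigma$ is {\bf solvable in $(K,u)$} if it has a solution in $K$ when $x$ is read as $u$ and differentiation as $d/du:=(u')^{-1}\partial$.

\section{Replete Differential Fields}\label{sec:replete}

\noindent
Let $K$ be an ordered differential field. For $P\in K\{Y\}$ we say that \emph{$P_i$ dominates at~$y$} if $|P_i(y)|>\sum_{j\neq i}|P_j(y)|$. Call $K$ {\bf replete} if for all nonzero $P\in K\{Y\}$:
\begin{enumerate}
\item[(R1)] if $f<g$ in $K$ and $P(f)P(g)<0$, then $P$ has an odd zero in $(f,g)$;
\item[(R2)] $P_{\deg P}$ dominates at some $y>0$, and $P_{\mul P}$ dominates at arbitrarily small $y>0$.
\end{enumerate}
Suppose $K$ is replete. Then $K$ is real closed with nontrivial derivation. Each $P$ of odd degree has an odd zero, since $P(y)P(-y)<0$ if $P_{\deg P}$ dominates at $y$. In particular, each nonzero $L\in K[\partial]$ maps $K$ onto $K$. Repleteness is preserved when the derivation is multiplied by an element of $K^\times$.

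\subsection*{Layers}
Let $\kk$ be an ordered differential field with nontrivial derivation, $\fM\neq\{1\}$ a divisible ordered abelian group, written multiplicatively, and $\fm\mapsto\fm^\dagger$ a morphism from $\fM$ to the additive group of $\kk$. Equip the ordered Hahn field $\kk(\!(\fM)\!)$ with the derivation
$$\Big(\sum f_\fm\fm\Big)'\ =\ \sum\big(f_\fm'+\fm^\dagger f_\fm\big)\fm.$$
A {\bf layer over $\kk$} is a differential subfield of such a Hahn field that contains $\kk$ and~$\fM$. {\it In this subsection $K$ is a layer over $\kk$ and $0\neq P\in K\{Y\}$.}

Let $\fd(P)$ be the largest monomial occurring in the coefficients of $P$, and put $\fd(0):=0$. This notation also applies to elements of $K$. The \emph{dominant part} $D_P\in\kk\{Y\}$ is defined by $\fd\big(P-\fd(P)D_P\big)<\fd(P)$. Operators in $\kk[\partial]$ do not increase~$\fd$. The substitution $Y^{(i)}\mapsto\fm^{-1}(\fm Y)^{(i)}$ is linear over $\kk$ and invertible, so
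\begin{equation}\label{eq:homog}
\fd\big((P_j)_{\times\fm}\big)\ =\ \fm^j\,\fd(P_j).
\end{equation}
Let $D_{a,\fm}$ be the dominant part of $P(a+\fm Y)$. For $w\in\kk$,
\begin{equation}\label{eq:shift}
\fd(b-a-\fm w)<\fm\quad\Longrightarrow\quad D_{b,\fm}=D_{a,\fm}(w+Y).
\end{equation}
For fixed $a$, \eqref{eq:homog} gives the usual Newton polygon. Thus $D_{a,\fm}$ is homogeneous except at finitely many $\fm$, the \emph{breakpoints}, and its degree is constant on intervals without breakpoints. This degree is $\mul P_{+a}$ for small $\fm$. It is $\mul D_{a,\fn}$ just below any given $\fn$, and $\deg D_{a,\fn}$ just above $\fn$.

\begin{lemma}\label{lem:R2}
$K$ satisfies \textup{(R2)}.
\end{lemma}
\begin{proof}
For large $\fm$, $D_{0,\fm}$ is homogeneous of degree $\deg P$. Take $w\in\kk^>$ with $D_{0,\fm}(w)\neq0$. Then $P_{\deg P}$ dominates at $\fm w$. Argue likewise with small $\fm$.
\end{proof}

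\noindent
We say that $K$ has the {\bf Hensel property} if for all nonzero $L\in\kk[\partial]$ and all $R\in K\{Y\}$ with $\fd(R)<1$ there is $y\in K$ with $\fd(y)<1$ and $L(y)+R(y)=0$.

\begin{prop}\label{prop:odd}
Suppose $\kk$ is replete and $K$ has the Hensel property. If $\mul D_{a,\fm}$ is odd, then $P$ has an odd zero $b\in K$ with $\fd(b-a)<\fm$.
\end{prop}
\begin{proof}
By induction on $d:=\mul D_{a,\fm}$. Decreasing $\fm$ slightly, we arrange that $H:=D_{a,\fm}$ is homogeneous of degree $d$. Then we normalize to $a=0$ and $\fm=\fd(P)=1$.

Let $\ii$ range over multi-indices with $|\ii|=d-1$, and let $P^{(\ii)}$ be the corresponding partial derivative with respect to $Y,Y',\dots$. Each $H^{(\ii)}$ equals $L_{\ii}(Y)$ for some $L_{\ii}\in\kk[\partial]$. Take a generator $L=\sum A_{\ii}L_{\ii}$ of the nonzero left ideal generated by the~$L_{\ii}$, and set
$$Q\ :=\ \sum A_{\ii}\big(P^{(\ii)}\big)\ \in\ K\{Y\}.$$
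Then $\fd\big(Q-L(Y)\big)<1$, so $Q$ has a zero $b$ with $\fd(b)<1$. Replacing $P$ by $P_{+b}$ keeps $H$ and replaces $Q$ by $Q_{+b}$. So we may assume $Q(0)=0$.

If $\mul P$ is odd, then we are done. Otherwise there is a breakpoint $\fn<1$ such that $D:=D_{0,\fn}$ has odd degree $\leq d$. Take an odd zero $w\in\kk$ of $D$. If $\mul D_{+w}<d$, then by \eqref{eq:shift} the inductive hypothesis applies to $D_{\fn w,\fn}$, and again we are done.

It remains to exclude $\mul D_{+w}=d$. In that case $\fd(P_{\times\fn})=\fn^d$, and $D_{+w}$ equals the top homogeneous part $\fn^{-d}H(\fn Y)$ of $D$. So $R:=P-H(Y-\fn w)$ satisfies $\fd(R_{\times\fn})<\fn^d$, and \eqref{eq:homog} gives $\fd(R_{d-1})<\fn$. Hence $\fd\big(P^{(\ii)}(0)+L_{\ii}(\fn w)\big)<\fn$ for all~$\ii$. Applying $A_{\ii}$ and summing yields $\fd\big(L(\fn w)\big)<\fn$, since $Q(0)=0$. But $L(\fn w)\in\kk\fn$, so $L(\fn w)=0$, and thus $L_{\ii}(\fn w)=0$ for all $\ii$.

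Up to factorials, the $L_{\ii}(\fn w)$ are the coefficients of the derivative of $H$ in the direction $\big(\fn w,(\fn w)',\dots\big)$. So this derivative vanishes, and $H(Y-\fn w)=H(Y)$. Then $D$ is homogeneous, although $\fn$ is a breakpoint.
\end{proof}

\begin{cor}\label{cor:const}
Suppose $\kk$ is replete, $K$ has the Hensel property, and $\fm^\dagger=0$ for all $\fm\in\fM$. Then $K$ is replete.
\end{cor}
\begin{proof}
Let $f<g$ with $P(f)P(g)<0$, and suppose $P$ has no odd zero in $(f,g)$. Let $w_0\fm$ be the leading term of $g-f$. Put $W_\fn:=\kk^>$ for $\fn<\fm$, and $W_\fm:=(0,w_0)\subseteq\kk$. By \eqref{eq:shift} and Proposition~\ref{prop:odd}, $D_{f,\fn}$ has no odd zero in $W_\fn$, for $\fn\leq\fm$. As $\kk$ is replete, $D_{f,\fn}$ takes exactly one nonzero sign $s(\fn)$ on $W_\fn$.

For small $\fn$ this is the sign of $P(f)$. Since the monomials are constants, $D_{f,\fn}$ is independent of $\fn$ on intervals without breakpoints. Just below any $\fn$ it is the lowest homogeneous part of $D_{f,\fn}$, and just above $\fn$ it is the highest. So (R2) for $\kk$ shows that $s$ is constant. Thus the nonzero values of $D_{f,\fm}$ on $(0,w_0)$ have the sign of~$P(f)$. By symmetry, the nonzero values of $D_{g,\fm}(-Y)=D_{f,\fm}(w_0-Y)$ on $(0,w_0)$ have the sign of $P(g)$, a contradiction.
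\end{proof}

\subsection*{Transseries of polynomial growth}
{\it In this subsection $\T=\T_C$.} Put $u:=\ex^t$, and let $B$ be the convex hull of $\Q$ in $C$. By Lemma~\ref{lem:trans}(i) we have differential subfields
$$\kk:=C\big[\big[\{\fm:\log\fm\prec t\}\big]\big],\qquad K_0:=C\big[\big[\{\fm:\log\fm=O(t)\}\big]\big]$$
of $\T$. Here $K_0$ is a layer over $\kk$ with $\fM=\ex^{Bt}$, and $\fd$, $D_{a,\fm}$ refer to this layer. The powers of $u$ are cofinal in $K_0$, and $f'=O(f)$ for all $f\in K_0$, by (F1). Deleting the terms that are smaller than all $u^{-n}$ gives an increasing differential ring morphism $\pi$ from the convex hull of $K_0$ in $\T$ onto $K_0$. The $H$-field $\kk$ is $\omega$-free, because $\T$ is and $(\ell_n)$ is a logarithmic sequence for both.

The next lemma extracts odd multiplicity from the plain intermediate value property, by comparing $P$ with a generic small translate of itself.

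\begin{lemma}\label{lem:disc}
Let $0\neq P\in K_0\{Y\}$, $\fm\in\fM$, and $f<g$ in $K_0$ be such that $D_{f,\fm}(0)D_{g,\fm}(0)<0$. Then $\mul D_{a,\fm}$ is odd for some $a\in K_0$ with $f\leq a\leq g$.
\end{lemma}
\begin{proof}
By (F4), take a closed $H$-field $E\supseteq\T$ with constant field $C$, and $\ell\in E$ with $C<\ell<\T^{>C}$. Let $\cO$ be the convex hull of $\kk$ in $E$, and set
$$J\ :=\ \big\{\delta\in E:\ |\delta|\leq\ex^{-ct}\text{ for some }c\in C^>\big\}.$$
This is a prime ideal of $\cO$, closed under differentiation. Let $G$ be the set of non-units of $\cO$ outside $J$. Take $\varepsilon\in E^>$ with $\varepsilon^\dagger=-1/\ell$. Then $\varepsilon\in G$, by (F1).

If $\delta\in G$, then $\ex^{-ct}\prec\delta\prec\ex^{-t/\ell_n}$ for all $c\in C^>$ and $n\geq1$, so by (F1) we have $C<-1/\delta^\dagger<\kk^{>C}$. Hence by (F4) for $\kk$, if $0\neq R\in\kk\{Z\}$, then $R(\delta^\dagger)$ is a unit of $\cO$ whose sign does not depend on $\delta\in G$.

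Let $a\in K_0$, $D:=D_{a,\fm}$, $d:=\mul D$, and $\fn:=\fd\big(P(a+\fm Y)\big)$. The coefficients of $\fn^{-1}P(a+\fm Y)-D$ lie in $J$. Also $D_j(Y)=Y^jR_j(Y^\dagger)$ with $R_j\in\kk\{Z\}$. Therefore
\begin{equation}\label{eq:gap}
\fn^{-1}P(a+\fm\delta)\ \begin{cases}\ \in D(0)+J&\text{if $\delta\in J$,}\\ \ =\delta^dU_\delta&\text{if $\delta\in G$,}\end{cases}
\end{equation}
where $U_\delta$ is a unit of $\cO$ whose sign is independent of $\delta$, and is that of $D(0)$ if $d=0$.

In particular, $P$ has constant sign on $[f,f+\fm\varepsilon]$ and on $[g,g+\fm\varepsilon]$. So (F2) gives $y\in E$ with $f<y<g$ and
\begin{equation}\label{eq:pair}
P(y)+P(y+\fm\varepsilon)\ =\ 0.
\end{equation}
Another use of (F2) gives a zero $b\in[y,y+\fm\varepsilon]$ of $P$. Then $f<b<g$, and $b\in\T$ by (F3). Now take $a:=\pi(b)$. We have $f\leq a\leq g$ and $P(a)=0$, so $d\geq1$.

Put $\delta_1:=(y-a)/\fm$ and $\delta_2:=\delta_1+\varepsilon$. The element $(b-a)/\fm$ of $J$ lies in $[\delta_1,\delta_2]$. So $\delta_1,\delta_2\in G\cup J$, and they are not both in $J$. By \eqref{eq:gap}, $\fn^{-1}P(a+\fm\delta_i)\in J$ iff $\delta_i\in J$. Hence \eqref{eq:pair} forces $\delta_1,\delta_2\in G$, and so $\delta_1<0<\delta_2$. Now \eqref{eq:gap} and \eqref{eq:pair} show that $d$ is odd.
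\end{proof}

\begin{prop}\label{prop:K0}
The fields $\kk$ and $K_0$ are replete.
\end{prop}
\begin{proof}
Lemma~\ref{lem:disc} for $P\in\kk\{Y\}$, $f,g\in\kk$, and $\fm=1$ gives (R1) for $\kk$, since then $D_{a,1}=P_{+w}$ where $w\in\kk$ and $\fd(a-w)<1$. For (R2), note that any finite subset of $\kk$ lies in $F:=C[[\{\fm:\log\fm\prec t/\ell_n\}]]$ for some $n\geq1$. With $\fw:=\ex^{t/\ell_n}$, the subfield $F(\fw^\Q)$ of $\kk$ is a layer over $F$, so Lemma~\ref{lem:R2} applies to it. Thus $\kk$ is replete.

Next we check the Hensel property for $K_0$. Given $L$ and $R$, take $\fm\in\fM$ with $\fd(R)<\fm<1$, and $w\in\kk^>$ with $L(\fm w)\neq0$. Then $L(Y)+R$ has opposite signs at $\pm\fm w$. So it has a zero $b\in\T$ between these, and $\pi(b)$ is a zero as required.

Finally, let $P(f)P(g)<0$, with $f<g$ and $P$ over $K_0$. Lemma~\ref{lem:disc} applies for small $\fm$ and yields $a$. By \eqref{eq:shift} we have $\fd(a-f),\fd(g-a)\geq\fm$. So the odd zero given by Proposition~\ref{prop:odd} lies in $(f,g)$. Together with Lemma~\ref{lem:R2} this shows that $K_0$ is replete.
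\end{proof}

\subsection*{Adjoining large constants}
Call $C\subseteq C^*$ a {\bf step} if the convex hull of $C$ in $C^*$ is a valuation ring of rank one and $C$ maps onto its residue field. By Kaplansky's embedding theorem we may then assume $C(\fM)\subseteq C^*\subseteq C(\!(\fM)\!)$, with $\fM$ divisible and archimedean.

Let $K\supseteq C$ be replete. Form $K(\!(\fM)\!)$ with $\fm^\dagger=0$ for all $\fm$, and let $K^*$ be the closure of its subring $K[C^*]$ in the valuation topology. Geometric series converge, so $K^*$ is a field. It is a complete layer over $K$.

\begin{lemma}\label{lem:step}
$K^*$ is replete. If $f'=O(f)$ for all $f\in K$, then also for all $f\in K^*$.
\end{lemma}
\begin{proof}
Let $0\neq L\in K[\partial]$. Choose a $C$-linear right inverse $G$ of $L\colon K\to K$, and extend it coefficientwise to $K(\!(\fM)\!)$. This extension is $C^*$-linear and preserves $\fd$, so $G(K^*)\subseteq K^*$. If $R\in K^*\{Y\}$ and $\fd(R)<1$, then $y\mapsto-G\big(R(y)\big)$ is a contraction of $\{y\in K^*:\fd(y)<1\}$. So $K^*$ has the Hensel property, and Corollary~\ref{cor:const} applies. The second claim follows by comparing leading coefficients.
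\end{proof}

\section{Realizing Dense Extensions}\label{sec:dense}

\subsection*{Diagrams}
A {\bf diagram} of an ordered differential field $K$ consists of finitely many elements of $K$ and finitely many equations and strict inequalities, true in $K$, between differential polynomials over $\Q$ in these elements. A {\bf realization} of it on a nondegenerate interval $I\subseteq\R$ assigns to each of these elements a real analytic function on $I$, such that the conditions hold at every point. We denote an element and its function by the same symbol. To \emph{impose} a condition that is true in $K$ is to add it to the diagram under construction.

An extension $K\subseteq L$ is {\bf safe} if for each diagram $\Delta$ of $L$ there is a diagram $\Delta_0$ of $K$, containing the elements of $K$ that occur in $\Delta$, such that each realization of $\Delta_0$, on any interval, agrees on those elements with a realization of $\Delta$ \emph{on the same interval}. Safety is transitive. It is unaffected by replacing $\partial$ with $\phi^{-1}\partial$, for $\phi\in K^>$: impose $\phi>0$ and use $\int\phi$ as the new variable.

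Our goal in this section is:

\begin{prop}\label{prop:safe}
Let $L$ be a real closed ordered differential field with $f'=O(f)$ for all $f\in L$. Let $x\in L$ satisfy $x>\Q$ and $x'=x$, and suppose the powers of $x$ are cofinal in $L$. If $K$ is a dense differential subfield of $L$ containing $x$, then $K\subseteq L$ is safe.
\end{prop}

\subsection*{A linear estimate}
{\it In this subsection $K$ is a real closed ordered differential field with $f'=O(f)$ for all $f\in K$, and $x\in K^>$ satisfies $x'=x$.} We always impose $x>0$ and $x'=x$, and we treat elements of $K[\mathrm i]$ through their real and imaginary parts. Given a realization on $I$, let $\mathcal B_N$ be the Banach space of continuous $h\colon I\to\mathbb C$ with $\|h\|:=\sup x^N|h|<\infty$.

\begin{lemma}\label{lem:linear}
Let $\lambda\in K[\mathrm i]$, $D:=\partial-\lambda$, and $1\leq\rho\in K$. Let
$$A=D^r+a_1D^{r-1}+\cdots+a_r,\qquad r\geq1,\quad a_j\in K[\mathrm i],\quad a_j=O(\rho^j).$$
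For each sufficiently large natural number $N$ there are a diagram of $K$ and $\kappa\in\R^>$ such that for each realization on an interval $I$ there is a linear map $G\colon\mathcal B_N\to\mathcal C^r(I,\mathbb C)$ with $AGh=h$ and
$$|D^jGh|\ \leq\ \kappa\rho^jx^{-N}\|h\|\qquad(h\in\mathcal B_N,\ 0\leq j\leq r).$$
\end{lemma}
\begin{proof}
By induction on $r$. Only finitely many identities and $O$-estimates in $K[\mathrm i]$ are used below, and we impose all of them. Let $\mathcal E_n$ be the set of operators $\sum_{j\leq n}b_jD^{n-j}$ with $b_j=O(\rho^j)$. Then $\mathcal E_m\mathcal E_n\subseteq\mathcal E_{m+n}$, and $\mathcal E_n$ does not change if $D$ is replaced by $D+a_1/r$. So we may assume $a_1=0$. We may also assume $\rho=\max\big(1,\max_j|a_j|^{1/j}\big)$, since this only strengthens the claim.

Suppose first that $\rho=O(1)$; this covers $r=1$. Let $n$ be given. For all large $N$ we have either $\operatorname{Re}\lambda+N>n$ or $\operatorname{Re}\lambda+N<-n$ in $K$; impose this. The equation $Dz=h$ reads
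$$(x^Nz)'\ =\ (\lambda+N)x^Nz+x^Nh.$$
Integrating from the right end of $I$ in the first case, and from the left end in the second, gives a right inverse $T$ of $D$ on $\mathcal B_N$ of norm $\leq1/n$. The $a_j$ are bounded, so for large $n$ we can take $G:=T^r\big(1+\sum_{j\geq1}a_jT^j\big)^{-1}$.

Now suppose $\rho>\Q$. Let $\cO:=\{b\in K[\mathrm i]:b=O(1)\}$ and $Z:=\rho^{-1}D$. Since $Zb=bZ+\rho^{-1}b'$, the operators $\sum b_jZ^j$ with $b_j\in\cO$ form a ring $\cO[Z]$. It is commutative modulo $\rho^{-1}$, and $\rho^{-n}$ is central modulo $\rho^{-n-1}$. Its elements of degree $\leq n$ form the set $\rho^{-n}\mathcal E_n$. Modulo $\rho^{-1}$, the operator $\rho^{-r}A$ equals
$$F\ :=\ Z^r+a_2\rho^{-2}Z^{r-2}+\cdots+a_r\rho^{-r}.$$
View $F$ as a commutative polynomial. Over the residue field of $\cO$ its roots have sum zero and are not all zero, so they are not all equal. Hence $F=F_1F_2$, with $F_1$, $F_2$ monic over $\cO$ of degrees $r_1,r_2\geq1$, and with resultant a unit of $\cO$.

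Suppose $B_i\in\cO[Z]$ are monic of degree $r_i$, congruent to $F_i$ modulo $\rho^{-1}$, and $\rho^{-r}A-B_1B_2=\rho^{-n}R$ with $n\geq1$, $R\in\cO[Z]$. Solve $UF_2+F_1V=R$ in commutative polynomials over $\cO$, with $\deg U<r_1$ and $\deg V<r_2$. Adding $\rho^{-n}U$ to $B_1$ and $\rho^{-n}V$ to $B_2$ raises $n$ by $1$. Continue until $n=r+1$, and set $A_1:=\rho^rB_1\rho^{-r_2}$, $A_2:=\rho^{r_2}B_2$. Then $A_i\in\mathcal E_{r_i}$ is monic, and
$$A\ =\ A_1A_2+\sum_{j<r}c_jD^j,\qquad c_j=O(\rho^{-j-1}).$$

The inductive hypothesis gives right inverses $G_i$ of $A_i$. Let $z:=G_2G_1h$. Then $|D^jz|\leq\kappa_1\rho^jx^{-N}\|h\|$ for $j\leq r_2$, with $\kappa_1\in\R$ independent of the realization. Applying $D^k$ to $A_2z=G_1h$, for $k=1,\dots,r_1$ in turn, extends this to $j\leq r$ with a larger $\kappa_1$. Hence $|Az-h|\leq\kappa_2\rho^{-1}x^{-N}\|h\|$, with $\kappa_2$ also independent of the realization. Impose $\rho>2\kappa_2$. Then $AG_2G_1$ has an inverse of norm $\leq2$ on $\mathcal B_N$, and $G:=G_2G_1(AG_2G_1)^{-1}$ works.
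\end{proof}

\subsection*{Proof of Proposition~\ref{prop:safe}}
By transitivity it is enough to show that $K\subseteq K\langle y\rangle$ is safe for $y\in L$, and we may assume that $K$ is real closed unless $y$ is algebraic over $K$. After clearing denominators, a diagram of $K\langle y\rangle$ amounts to conditions in $K$ together with finitely many conditions $Q(y)=0$ and $Q(y)>0$, where $Q\in K\{Y\}$.

Suppose $y$ is differentially transcendental over $K$. Then the equations are trivial. The derivation of $L$ is continuous, so the inequalities hold for some $a\in K$ in place of $y$. Impose them for $a$, and realize $y$ by the function $a$.

Otherwise, let $P$ be a minimal annihilator of $y$ over $K$, of order $r$, with separant $S:=\partial P/\partial Y^{(r)}$. Then $S(y)\neq0$. For each $Q$, some $S^{2n}Q$ is congruent modulo the differential ideal $[P]$ to a $Q^*$ of order $\leq r$, and $P$ divides $Q^*$ if $Q(y)=0$; see [ADH,~4.1]. Impose the identities between coefficients that express this. It then suffices to find an analytic function $y$ with
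\begin{equation}\label{eq:goal}
P(y)=0,\qquad Q_1(y)>0,\ \dots,\ Q_k(y)>0,
\end{equation}
where the $Q_i\in K\{Y\}$ have order $\leq r$, include $S^2$, and are positive at the given $y\in L$.

If $r=0$, include among the $Q_i$ all nonzero derivatives $\partial^jP/\partial Y^j$ with $j\geq1$, suitably signed. By Thom's Lemma, \eqref{eq:goal} has at most one real solution at each point of $I$. By Tarski's theorem we can impose conditions on the coefficients which ensure that it has one. This solution is analytic, by the Implicit Function Theorem.

Let $r\geq1$. Take $m\geq1$ such that all coefficients of $P_{+y}/S(y)$ and of the $(Q_i)_{+y}/Q_i(y)$ have absolute value $<x^m$, and put $q:=mr+1$. The linear part of $P_{+y}/S(y)$ is a monic operator of order $r$. Take a monic $A\in K[\partial]$ of order $r$ whose coefficients differ from those of this operator by less than $x^{-q-1}$. Apply Lemma~\ref{lem:linear} to $A$, with $\lambda=0$, $\rho=x^m$, and some $N\geq2q+m+1$, and impose $x>\max(1,\kappa)$. Taking real parts, we get a right inverse $G$ of $A$ on the real-valued functions in $\mathcal B_N$, with
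$$|(Gh)^{(j)}|\ \leq\ x^{q-N}\|h\|\qquad(j\leq r).$$
Now choose $a\in K$ so close to $y$ that the coefficient bounds above hold with $a$ in place of $y$, all $Q_i(a)>0$, and $|P(a)/S(a)|<x^{-N-1}$. Impose all this, and write
$$P(a+Y)/S(a)\ =\ A(Y)-R(Y).$$
For $\|h\|\leq1$, the constant term, the linear terms, and the higher terms of $R(Gh)$ are bounded by $x^{-N-1}$, $x^{-q-1}x^{q-N}$, and $x^{m+2q-2N}$, respectively. So each is at most $x^{-N-1}$. The same estimates bound the Lipschitz constant of $h\mapsto R(Gh)$ on the unit ball by $n\sup x^{-1}$, where $n$ depends only on the order and degree of $P$.

Impose that $x$ exceeds a large natural number. Then $h\mapsto R(Gh)$ is a contraction of the unit ball. Let $h$ be its fixed point and $y:=a+Gh$. Then $P(y)=0$. Each term of $Q_i(y)/Q_i(a)-1$ is bounded by $x^{m+q-N}\leq x^{-1}$, so $Q_i(y)>0$. In particular $S(y)$ has no zero on $I$, so $y$ solves locally an explicit analytic differential equation, and is analytic. \qed

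\section{Solutions on Half-Lines}\label{sec:half}

\noindent
{\it In this section $\tilde C$ underlies an elementary extension of the real exponential field.}

\begin{lemma}\label{lem:half}
Let $\fG$ and $s$ be as in Lemma~\ref{lem:trans}\textup{(ii)}, and equip $L:=\tilde C[[\fG]]$ with the derivation $d/ds$. Let $\Delta$ be a diagram of $L$, and let $p$ list its elements in $\tilde C$. Then for some $c\in\tilde C$ the following holds at $(p,c)$: ``$\Delta$ has a realization on $[0,+\infty)$ in which $p$ is realized by the corresponding constant functions, and all functions have absolute value $\leq c$ at $0$.''
\end{lemma}
\begin{proof}
By induction on the rational rank of $\fG$; the case $\fG=\{1\}$ is clear. Write $\fG=\fG_0\times\fB$, where $\fG_0$ is the largest proper convex subgroup, so $\fB$ is archimedean. Then $L_0:=\tilde C[[\fG_0]]$ is a differential subfield to which the inductive hypothesis applies, and $\fB^\dagger\subseteq L_0$.

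A grid-based subset of $\fG$ meets only finitely many cosets of $\fG_0$ above any given monomial. Hence $L_0(\fB)$ is dense in $L$. Take $x>1$ in $\fB$; its powers are cofinal in~$L$. By (F1), the hypotheses of Proposition~\ref{prop:safe} hold for the derivation $(x^\dagger)^{-1}d/ds$. So $L_0(\fB)\subseteq L$ is safe. We first add conditions $-x^n<f<x^n$ for all $f$ in $\Delta$, to control the values at $0$, and then use safety to reduce to the case that $\Delta$ is a diagram of $L_0(\fB)$. Add such bounds for this diagram too.

Write the elements of $\Delta$ as quotients of elements of the group ring $L_0[\fB]$. Let $\fb_1,\dots,\fb_k$ be a basis of the group generated by the monomials of $\fB$ that occur. Then $\Delta$ follows from a diagram $\Delta_0$ of $L_0$, the conditions $\fb_i>0$ and $\fb_i'=z_i\fb_i$ with $z_i:=\fb_i^\dagger\in L_0$, and finitely many inequalities
\begin{equation}\label{eq:dom}
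\fn>g,\qquad\text{where $1<\fn\in\fb_1^{\mathbb Z}\cdots\fb_k^{\mathbb Z}$ and $g\in L_0^>$.}
\end{equation}
Indeed, equations in $L_0[\fB]$ hold coefficientwise, and \eqref{eq:dom} serves to make leading terms dominate. By (F1) we can impose $g>0$ and $\fn^\dagger>g^\dagger$ in $\Delta_0$, where $\fn^\dagger$ is written as an integer combination of the $z_i$. Take $c_0>0$ for $\Delta_0$ by induction.

Choose integers $n_i$ such that the morphism $\fb_i\mapsto n_i$ is positive on the finitely many $\fn$ in \eqref{eq:dom}. Given a realization of $\Delta_0$ bounded by $c_0$ at $0$, set
$$\fb_i(s)\ :=\ (c_0+1)^{n_i}\exp\int_0^sz_i.$$
Then \eqref{eq:dom} holds at $0$, and hence on $[0,+\infty)$, because $\fn/g$ is increasing. A suitable power of $c_0+1$ serves as $c$.
\end{proof}

\begin{prop}\label{prop:half}
Let $C\subseteq\tilde C$ and $u\in\T_{\tilde C}$, $u>\tilde C$. If a system $\Sigma$ over $C$ is solvable in $(\T_{\tilde C},u)$, then it is solvable on $(c,+\infty)$ for some $c\in C$.
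\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:trans}(ii) to $u$ and a solution of $\Sigma$. Then $u\succ s$, so $du/ds>1$. Let $\Delta$ consist of this inequality and the conditions of $\Sigma$, rewritten in terms of $d/ds$. In a realization as in Lemma~\ref{lem:half}, $u$ is an analytic diffeomorphism from $[0,+\infty)$ onto an interval containing $(c,+\infty)$. Composing with its inverse solves $\Sigma$ there. This gives $c\in\tilde C$, and (Sp) allows us to take $c\in C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite[Corollary~7]{max} and (F3), $\Sigma(p)$ is solvable in $(\T_\R,t)$ for all $p\in S$. Consider an ultrafilter of semialgebraic subsets of $\R^m$ containing $S$, and realize it by $p\in\tilde C^m$ for a suitable $\tilde C$. By (F3), $\T_{\tilde C}$ is an elementary extension of $\T_\R$, so $\Sigma(p)$ is solvable in $(\T_{\tilde C},t)$.

Apply Proposition~\ref{prop:half} with $C$ the real closure of $\R(p)$. The resulting $c$ is the value at $p$ of a semialgebraic function. This function is a valid threshold on some set in the ultrafilter. By compactness of the space of ultrafilters, finitely many such sets cover $S$.
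\end{proof}

\section{The Uniform Intermediate Value Theorem}\label{sec:main}

\noindent
We first treat a variable that ranges from the top of a convex subring of the constants to the constants above it. Then we reduce all other positions to this one.

\subsection*{Between two scales of constants}
{\it In the next lemma $C\subseteq C^*$ is a step, $K\supseteq C$ is replete with $f'=O(f)$ for all $f\in K$, and $u\in K$ satisfies $u'=u>1$. We assume that the elements $cu^n$ with $c\in C$ are cofinal in $K$.} By Lemma~\ref{lem:step}, these assumptions on $K$, $C$ are inherited by $K^*$, $C^*$.

\begin{lemma}\label{lem:descend}
Let $\Sigma$ be a system over $C^*$ that is solvable in $(K^*,u)$. Then there are a system $\Sigma_0$ over $C$, solvable in $(K,u)$, and $d\in C^*$ with $d>C$, such that for $1\leq a<b\leq d$: if $\Sigma_0$ is solvable on $(a,b)$, then so is $\Sigma$.
\end{lemma}
\begin{proof}
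Proposition~\ref{prop:safe} applies to $K(C^*)\subseteq K^*$, with $x=cu$ for any $c\in C^*$ with $c>C$. Hence we can replace $\Sigma$ by a system solvable in $K(C^*)$. Introducing numerators and denominators as unknowns, we arrange that it has a solution in $K[C^*]$, say
$$y_j=\sum_lc_{jl}f_l\qquad(c_{jl}\in C^*,\ f_l\in K).$$
The unknowns of $\Sigma_0$ stand for the $f_l$, and the displayed formula will turn solutions of $\Sigma_0$ into solutions of $\Sigma$.

Let $Q$ occur in $\Sigma$. Then $Q(y)$ expands as a $C^*$-linear combination of monomials in $u$, the $f_l$, and their derivatives. Among the values of these monomials in $K$ choose a basis $g_1,\dots,g_k$ of their $C$-linear span. Put into $\Sigma_0$ the equations expressing the other monomials in this basis. They give $Q(y)=\sum e_ig_i$ with $e_i\in C^*$. If all $e_i$ vanish, then $Q(y)=0$ follows from $\Sigma_0$.

Otherwise, scale $Q$ by a positive constant so that $\max|e_i|=1$. Write $e_i=\bar e_i+\eta_i$ with $\bar e_i\in C$ and $|\eta_i|<C^>$. Then $g:=\sum\bar e_ig_i\in K$ is nonzero, so it is the leading coefficient of $Q(y)$ and has the same sign. Put this sign of $g$ into $\Sigma_0$, together with bounds $|g_i|<cu^n|g|$, where $c\in C^>$ and $n\geq1$. Then $\Sigma_0$ implies that $Q(y)$ has the right sign wherever $cu^n\sum|\eta_i|<1$. This inequality holds for $1\leq u\leq d$, with a suitable $d>C$ in $C^*$. Take the least of these finitely many $d$.
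\end{proof}

\begin{prop}\label{prop:edge}
Let $C$ have finite transcendence degree over $\R$, and let $\cO$ be a convex subring of $C$. There are a replete $K\supseteq C$ and a nonconstant $u\in K$ such that each system over $C$ that is solvable in $(K,u)$ is solvable on some $(c,d)$ with $1\leq c\in\cO$ and $\cO<d\in C\cup\{+\infty\}$.
\end{prop}
\begin{proof}
There are only finitely many convex subrings $\cO=\cO_0\subset\cdots\subset\cO_n=C$ containing $\cO$. Put $C_n:=C$, and going down, let $C_i\supseteq\R$ be a maximal subfield of $\cO_i\cap C_{i+1}$. Then $C_i$ is real closed with convex hull $\cO_i$, and each $C_i\subseteq C_{i+1}$ is a step.

Embed $C_0$ over $\R$ into a field $\tilde C$ as in Section~\ref{sec:half}. Let $K_0\subseteq\T_{\tilde C}$ and $u=\ex^t$ be as in Proposition~\ref{prop:K0}. Let $K_{i+1}:=K_i^*$, formed with the step $C_i\subseteq C_{i+1}$, and put $K:=K_n$. Then $K$ is replete. Starting from a system solvable in $(K,u)$, apply Lemma~\ref{lem:descend} $n$ times, and then Proposition~\ref{prop:half} over $C_0$.
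\end{proof}

\subsection*{A transfer principle}
{\it In this subsection $\Sigma_1(p),\dots,\Sigma_k(p)$ are systems whose coefficients are real polynomials in $p=(p_1,\dots,p_m)$.}

\begin{theorem}\label{thm:transfer}
Suppose that for all $C$, all $p\in C^m$, all replete $K\supseteq C$, and all nonconstant $x\in K$, some $\Sigma_i(p)$ is solvable in $(K,x)$. Then there are semialgebraic functions $a_1,\dots,a_N\colon\R^m\to\R$ such that for each $p\in\R^m$ and each component of $\R\setminus\{a_1(p),\dots,a_N(p)\}$, some $\Sigma_i(p)$ has an analytic solution on that component.
\end{theorem}

\noindent
Assume the hypothesis of the theorem. Let $C$ have finite transcendence degree over $\R$, and let $p\in C^m$. Call an interval \emph{good} if some $\Sigma_i(p)$ is solvable on it. Subintervals of good intervals are good. Apply the hypothesis to the field $K$ of Proposition~\ref{prop:edge} and $x=a+bu^{\pm1}$, and rewrite the resulting system in terms of $u$. This gives:
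\begin{enumerate}
\item[(E)] For each convex subring $\cO$ of $C$, each $a\in C$, $b\in C^\times$, and $e=\pm1$, there are $1\leq c\in\cO$ and $d>\cO$ such that the image of $(c,d)$ under $u\mapsto a+bu^e$ is good.
\end{enumerate}

\begin{lemma}\label{lem:cover}
Let $\xi\notin C$ lie in a real closed extension of $C$. Then $\xi$ lies in a good interval with endpoints in $C\cup\{\pm\infty\}$.
\end{lemma}
\begin{proof}
Let $C'$ be the real closure of $C(\xi)$. Let $v$ be the valuation whose valuation ring is the convex hull of $\Q$, and let $\Gamma\subseteq\Gamma'$ be the value groups of $C$, $C'$. These are finite-dimensional over $\Q$.

\smallskip\noindent
{\it Case 1: for some $a\in C$, $b\in C^\times$, the element $v\big((\xi-a)/b\big)$ is not archimedean equivalent to any element of $\Gamma$.} Changing the sign of $b$ if necessary, write $\xi=a+bu^e$ with $u>\Q$. Then $\cO:=\{c\in C:|c|<u\}$ is a convex subring of $C$, and (E) gives the result.

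\smallskip\noindent
{\it Case 2: Case 1 does not apply, but $\gamma:=v(\xi-a)\notin\Gamma$ for some $a\in C$.} Then $\Gamma'=\Gamma+\Q\gamma$ has the same archimedean classes as $\Gamma$. Put $b:=\xi-a$; by symmetry we assume $b>0$. Take $\delta\in\Gamma^>$ in the least archimedean class that meets $\gamma+\Gamma$, and set
$$\cO'\ :=\ \{c\in C':\ vc>-\delta/n\text{ for all }n\geq1\}.$$
By (E) over $C'$, some interval $(a+bc,a+bd)$ with $1\leq c\in\cO'<d$ is good. Since $\Gamma'$ has no new archimedean classes, we can increase $c$ and decrease $d$ so that $c,d\in C$ and $vd=-\delta/n$ for some $n\geq1$.

By (Sp), $(a+b^*c,a+b^*d)$ is good for all sufficiently large $b^*\in C$ with $0<b^*<b$. By the choice of $\delta$, each such $b^*$ satisfies $b/b^*>\cO'$. Since $\Gamma$ contains $\Q\delta$, we also have $b/b^*<d$ for large enough $b^*<b$. Then this good interval contains $\xi$.

\smallskip\noindent
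{\it Case 3: $v(\xi-a)\in\Gamma$ for all $a\in C$.} Factoring polynomials over $C$ shows $\Gamma'=\Gamma$. Put
$$W\ :=\ \big\{c\in C:\ |c|<|\xi-a|\text{ for all }a\in C\big\}.$$
If $|\xi-a|\leq2|c|$, then one of $a\pm c$ is within $|c|$ of $\xi$. So $W$ is a convex subgroup of $C$, and $W\neq C$. Let $\eta$ realize the cut in $C'$ just above the convex hull of $W$. Then $v\eta\notin\Gamma'$. So Case 1 or Case 2 applies to $\xi+\eta$ over $C'$, and gives a good interval $(\xi+c,\xi+d)$ with $c,d\in C'$ and $c<\eta<d$. As $\Gamma'=\Gamma$, we can arrange $c\in W$ and $W<d\in C$.

By (Sp), $(a+c,a+d)$ is good for all sufficiently large $a\in C$ with $a<\xi$. We always have $c<\xi-a$. Since $d\notin W$, there is $a_0\in C$ with $|\xi-a_0|<d$, and then $a_0$ or $a_0-d$ lies in $(\xi-d,\xi)$. So $\xi-a<d$ for large enough $a<\xi$, and then $\xi\in(a+c,a+d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
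Let $(p,\xi)$ realize an ultrafilter of semialgebraic subsets of $\R^{m+1}$, and let $C$ be the real closure of $\R(p)$. The elements of $C$ are the values at $p$ of semialgebraic functions. If $\xi\in C$, then the ultrafilter contains the graph of such a function. Otherwise, by Lemma~\ref{lem:cover}, it contains a band
$$\big\{(q,x):\ q\in X,\ \alpha(q)<x<\beta(q)\big\},$$
with $X$ semialgebraic and $\alpha$, $\beta$ semialgebraic or infinite, such that some $\Sigma_i(q)$ has an analytic solution on each fiber. By compactness, finitely many such graphs and bands cover $\R^{m+1}$. Let $a_1,\dots,a_N$ be the real-valued functions that define them. Then each component of $\R\setminus\{a_1(q),\dots,a_N(q)\}$ lies in a fiber of one of the bands.
\end{proof}

\subsection*{Proof of Theorem A and Corollary~\ref{cor:odd}}
Let $p$ be the tuple of all coefficients of $P$, the $Q_j$, $f$, and $g$. For each choice of signs for $Q_1(Y),\dots,Q_d(Y)$, take the system consisting of these sign conditions, $P(Y)=0$, and $f<Y<g$. Take also the four systems
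$$f>g,\qquad f=g,\qquad P(f)P(g)>0,\qquad P(f)P(g)=0.$$
A replete field remains replete for the derivation $d/dx$, so by (R1) the hypothesis of Theorem~\ref{thm:transfer} holds. An interval on which one of the last four systems holds is disjoint from $I$. This proves Theorem~A.

For Corollary~\ref{cor:odd}, omit $f<Y<g$. Replace the four extra systems by finitely many sign conditions on $p$ expressing that $P$ is zero or of even degree. Now use that differential polynomials of odd degree have zeros in replete fields. \qed

\begin{remark}
Theorem~A extends to families in which $f$, $g$, and the coefficients of $P$ and the $Q_j$ are fixed semialgebraic functions of $(p,x)$, analytic in $x$ on $I$. For each such function add an unknown, constrained by one of the finitely many sign conditions that describe its graph. Replete fields are real closed, so Theorem~\ref{thm:transfer} still applies.
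\end{remark}

\section{Slow Solutions and Amplitudes}\label{sec:appl}

\noindent
The passage from constant signs to bounds on derivatives in the next proof is familiar from the Yomdin--Gromov parametrization theorem~\cite{Gromov}.

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
Apply Theorem~A with $f=0$, $g=1$, and $Q_j=Y^{(j)}$ for $1\leq j\leq n+1$, adding a point to $F$ if it is empty. Put $c_j:=2^{j(j+1)/2}$ and $\delta:=\operatorname{dist}(x,F\cup\partial I)$. For $1\leq j\leq n$ the function $|y^{(j)}|$ is monotone on $(x-\delta,x+\delta)$. So it is at least $|y^{(j)}(x)|$ on an interval of length $\delta/2$ with endpoint $x$. Integrate over this interval. Since $y^{(j-1)}$ has constant sign, induction on $j$ gives
$$(\delta/2)\,|y^{(j)}(x)|\ \leq\ c_{j-1}(\delta/2)^{1-j},$$
that is, $|y^{(j)}(x)|\leq c_j\delta^{-j}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kummer}]
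Apply Corollary~\ref{cor:odd} to the cubic differential polynomial
$$Z''+3ZZ'+Z^3+4hZ+2h',$$
requiring constant sign for $Z,\dots,Z^{(n)}$. For a solution $z$ on one of the resulting intervals, $q:=\exp\int z$ satisfies Appell's equation $q'''+4hq'+2h'q=0$; cf.~\cite[Section~6]{omega}. Hence $2qq''-(q')^2+4hq^2$ is a constant $4\kappa$. For $y=\sqrt q\cdot w(\phi)$ with $\phi'=1/q$, a direct computation gives $y''+hy=q^{-3/2}(w''+\kappa w)(\phi)$.
\end{proof}

\noindent
Finally we show that the break points in Theorem~A cannot be avoided.

\begin{example}
Let $P:=(2+x^2)(Y''+Y)-1$, so $P(0)<0<P(1)$ on $\R$. Any solution $y$ on $\R$ differs by a sinusoid from a solution that tends to $0$, with its derivative, at $+\infty$. If $y>0$, then this sinusoid vanishes. The same holds at $-\infty$. Integration by parts would then give $\int_\R(y''+y)\cos x\,dx=0$, whereas
$$\int_\R\frac{\cos x}{2+x^2}\,dx\ =\ \frac{\pi}{\sqrt2}\,\ex^{-\sqrt2}.$$
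So no solution on all of $\R$ takes its values in $(0,1)$.
\end{example}

\end{document}
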